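\documentclass[12pt,a4paper]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\veps{\varepsilon}
\def\ls{\lesssim}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}

\title{Optimal decay and pointwise bounds for large solutions\\ of the Benjamin--Ono--Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every solution of the Benjamin--Ono--Burgers equation $u_t+uu_x=u_{xx}+\beta\HH u_{xx}$ with $u_0\in L^1(\RR)\cap L^2(\RR)$ decays at least at the rate of the heat kernel. There is no restriction on $\beta$ or on the size, sign or mass of $u_0$. In fact $|u(t)|\le C\,Q_t*|u_0|$, where $Q_t(x)=t(\sqrt t+|x|)^{-3}$ and $C$ depends only on $\beta$ and $\|u_0\|_1$. For large times the $L^p$ norms obey bounds which depend on $u_0$ only through its mass. It follows that self-similar solutions exist for every mass, and that they attract all solutions when the dispersion is weak.
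\end{abstract}

\begin{keyword}
Benjamin--Ono--Burgers equation, decay of solutions, large data, N-waves, self-similar solutions
\MSC[2020] 35B40, 35Q53, 35K55, 35L65
\end{keyword}

\end{frontmatter}

\section{Introduction}
Let $\beta\in\RR$ and let $\HH$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. We study the size of real solutions of the Benjamin--Ono--Burgers equation \cite{ER}
\begin{equation}\label{eq:BOB}
\left\{\begin{array}{l}u_t+uu_x=u_{xx}+\beta\HH u_{xx},\qquad t>0,\ x\in\RR,\\ u(0,x)=u_0(x),\end{array}\right.
\end{equation}
where $u_0\in L^1\cap L^2$. The mass $M=\int u_0$ is conserved. The equation and the $L^1$ norm are invariant under the scaling
\begin{equation}\label{eq:scaling}
u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x),\qquad\lambda>0,
\end{equation}
so convection, viscosity and dispersion stay in balance for all times.

For $\beta=0$ the Hopf--Cole formula gives, for data of any size,
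\begin{equation}\label{eq:rate}
\sup_{t>0}\EE(t)<\infty,\qquad\text{where }\EE(t)=\sqrt t\,\|u(t)\|_2^2 .
\end{equation}
Amick, Bona and Schonbek \cite{ABS} proved the same rate for large solutions of the KdV--Burgers and BBM--Burgers equations. For the asymptotic profiles of those solutions see \cite{K,HKNS}. There the dispersion is of third order and fades under \eqref{eq:scaling}, so the Hopf--Cole transformation still linearises the equation up to a subcritical error.

The decay problem for \eqref{eq:BOB} goes back to Dix \cite{D1,D2}. Nonlinearities of higher order are treated by Bona and Luo \cite{BL}, and limits of $L^2$ norms are discussed under further hypotheses in \cite{Z}. For small data, \eqref{eq:rate} follows from a fixed point argument. For large data the usual tools fail. There is no maximum principle and no $L^1$ contraction, the dispersion does not fade, and Fourier splitting \cite{S} bounds $\sup\EE$ only by a quadratic function of itself. To our knowledge it has remained open whether \eqref{eq:rate} holds for all $u_0\in L^1\cap L^2$, and whether $\|u(t)\|_1$ stays bounded. We answer both questions by a pointwise estimate. Put
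$$Q_t(x)=\frac{t}{(\sqrt t+|x|)^3}.$$

\begin{theorem}\label{thm:main}
For every $m>0$ there is $C=C(m)$ such that, if $|\beta|\le m$ and $\|u_0\|_1\le m$, then the solution of \eqref{eq:BOB} satisfies
$$|u(t,x)|\le C\,(Q_t*|u_0|)(x),\qquad t>0,\ x\in\RR.$$
In particular, $\|u(t)\|_p\le Ct^{-(1-1/p)/2}\|u_0\|_1$ for all $p\in[1,\infty]$.
\end{theorem}

For $\beta\ne0$ the kernel of the linear equation behaves like $2\beta t/(\pi x^3)$ as $|x|\to\infty$. Thus it changes sign and has the same tails as $Q_t$. The rates in $t$ are attained whenever $M\neq0$. We also show that for large times the constants in the $L^p$ bounds depend only on $\beta$ and $M$, and that a self-similar solution exists for every $\beta$ and $M$. If $|\beta|$ is small in terms of $M$ alone, then it attracts every solution of mass $M$, however large. We make no claim about convergence for other $\beta$. Our constants come from a compactness argument and are not explicit.

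The main step is \eqref{eq:rate}. If $\EE$ reaches a large value $N^{3/2}$, then a rescaling turns \eqref{eq:BOB} into an equation with viscosity and dispersion of size $\veps=1/N$, and the solution is close to finitely many inviscid N-waves. Here we follow Giacomelli and Otto \cite{GO}, who compared large solutions of the Kuramoto--Sivashinsky equation with entropy solutions of the Burgers equation by means of \cite{DOW}. In our case the limit gives no contradiction, because $\EE$ is constant on an N-wave. We have to find the next order in $\veps$. Viscosity erodes the wave at the rate $\veps/t$, as for the diffusive N-waves of \cite{KT}, while the effect of dispersion cancels by parity. To justify this we show that the solution is within $O(\veps)$ of $x/t$ in the core of the wave. We use the relative entropy method \cite{Da,DP} with a cut-off built from the primitive of the solution itself, which gives the flux terms a sign. Finally, we pass from \eqref{eq:rate} to the pointwise bound by absorbing the Duhamel term in the region where $\sqrt t\,|u|$ is small. Jakubowski and Serafin \cite{JS} used this argument for the fractal Burgers equation.

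Section 2 contains bounds for the linear operator and three basic estimates of solutions. Rescaled large solutions are analysed in Section 3. We prove \eqref{eq:rate} and Theorem \ref{thm:main} in Section 4, and the results on large times in Section 5.

\section{Preliminaries}

\subsection{Notation}
We fix $m\ge1$ and always assume $|\beta|\le m$. We write $f\ls g$ if $f\le Cg$ with $C$ depending only on $m$. Unnumbered constants $c,C$ may change from line to line. We put
$$\Lambda=\HH\partial_x,\qquad D=\partial_x+\beta\Lambda,\qquad L=\partial_xD,$$
so that \eqref{eq:BOB} reads $u_t+uu_x=Lu$. The operator $\Lambda$ has symbol $|\xi|$, and its kernel off the diagonal is $-\pi^{-1}(x-y)^{-2}$. We have $\|\Lambda f\|_2=\|f'\|_2$ and $\int f'\Lambda f=0$.

\subsection{Properties of $L$}
The kernel $K_t$ of $e^{tL}$ has Fourier transform $e^{-t\sigma}$, where $\sigma(\xi)=\xi^2-i\beta\xi|\xi|$. The functions $e^{-\sigma}$ and $\xi e^{-\sigma}$ are integrable and their third derivatives are finite measures. By scaling,
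\begin{equation}\label{eq:kernel}
|K_t|+\sqrt t\,|\partial_xK_t|\ls Q_t .
\end{equation}
We have $\int Q_t=1$. Moreover, $(Q_t*Q_s)(x)$ is at most $\max(t,s)^{-1/2}$ and at most $Q_t(x/2)+Q_s(x/2)$. Hence
\begin{equation}\label{eq:CK}
Q_t*Q_s\ls Q_{t+s}.
\end{equation}
Let $[\Lambda,g]f=\Lambda(gf)-g\Lambda f$. We use two cases of Calder\'on's commutator theorem \cite{Ca}:
\begin{equation}\label{eq:Cal}
\|[\Lambda,g]f\|_2\ls\|g'\|_\infty\|f\|_2,\qquad \|[\Lambda,g]f\|_2\ls\|g'\|_4\|f\|_4 .
\end{equation}

\begin{lemma}\label{lem:diss}
Let $g$ be bounded and Lipschitz, let $f\in H^2$, and put $\Theta=\|g'f\|_2^2+\|[\Lambda,g]f\|_2^2$. Then, with $C=C(m)$,
$$\int g^2fLf\le-\tfrac12\|(gf)'\|_2^2+C\Theta,\qquad \|gDf\|_2^2\ls\|(gf)'\|_2^2+\Theta .$$
\end{lemma}
\begin{proof}
Integration by parts gives
$$\int g^2fLf=-\|(gf)'\|_2^2+\|g'f\|_2^2-\beta\int\big((gf)'+g'f\big)\big(\Lambda(gf)-[\Lambda,g]f\big).$$
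Since $\int(gf)'\Lambda(gf)=0$, the first bound follows from Young's inequality. The second one follows from $gDf=D(gf)-g'f-\beta[\Lambda,g]f$.
\end{proof}

\subsection{Duhamel formula}
By a solution of \eqref{eq:BOB} we mean $u\in L^\infty_{loc}([0,\infty);L^2)$ such that
\begin{equation}\label{eq:Duh}
u(t)=K_t*u_0-\frac12\int_0^t\partial_xK_{t-s}*u(s)^2\,ds.
\end{equation}
As $\|\partial_xK_t\|_2\ls t^{-3/4}$, the problem is subcritical in $L^2$, and the usual contraction and bootstrap arguments give the following facts. The solution is unique and belongs to $C([0,\infty);L^1\cap L^2)$. For $t>0$ it is smooth with values in every $H^j$, and $\|u(t)\|_\infty=O(t^{-1/4})$ as $t\to0$. It is global because
\begin{equation}\label{eq:energy}
\frac d{dt}\|u\|_2^2=-2\|u_x\|_2^2 .
\end{equation}
Furthermore, for every $A>0$,
\begin{equation}\label{eq:smooth}
\|u(1/2)\|_2\le A\quad\Longrightarrow\quad\|u(1)\|_\infty+\|u_x(1)\|_2\le C(m,A).
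\end{equation}
The primitive $\phi(t,x)=\int_{-\infty}^xu(t,y)\,dy$ solves $\phi_t+\frac12u^2=Du$, and
\begin{equation}\label{eq:Duhphi}
\phi(t)=K_t*\phi(0)-\frac12\int_0^tK_{t-s}*u(s)^2\,ds .
\end{equation}

\subsection{Three basic estimates}
The first estimate is a quantitative form of Tartar's div-curl argument \cite{T}.

\begin{lemma}\label{lem:L4}
If $|\phi|\le P$ on $[t/2,t]\times\RR$, then
$$\int_{t/2}^t\|u(s)\|_4^4\,ds\ls(1+P)\|u(t/2)\|_2^2.$$
\end{lemma}
\begin{proof}
The equations for $\phi$ and $u$ give
$$\frac d{dt}\int\phi u^2=\frac16\int u^4-\int u^2Du-2\int\phi\,u_xDu\ge\frac1{12}\|u\|_4^4-C(1+P)\|u_x\|_2^2.$$
We integrate in time and use \eqref{eq:energy}.
\end{proof}

For $T>0$ let $\|f\|_{(T)}=\sup_x\int_x^{x+\sqrt T}|f|$.

\begin{lemma}\label{lem:small}
There are $C_0\ge1$ and $\delta_0\in(0,1/(3C_0))$, depending only on $m$, such that every solution $b$ with $\|b(0)\|_{(T)}\le\delta\le\delta_0$ satisfies
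$$\|b(t)\|_\infty\le C_0\delta\,t^{-1/2},\qquad\|b(t)\|_1\le C_0\|b(0)\|_1,\qquad0<t\le T.$$
\end{lemma}
\begin{proof}
For $t\le T$ we have $\|Q_t*f\|_{(T)}+\sqrt t\,\|Q_t*f\|_\infty\ls\|f\|_{(T)}$. Let $Y(t)$ be the supremum of $\|b(s)\|_{(T)}+\sqrt s\,\|b(s)\|_\infty$ over $0<s\le t$. It is continuous and $Y(0+)\le\delta$. By \eqref{eq:kernel}, the integrand in \eqref{eq:Duh} is $\ls(t-s)^{-1/2}s^{-1/2}Y^2$ in the norm $\|\cdot\|_{(T)}$. In $L^\infty$ it is $\ls\min\{(t-s)^{-1}s^{-1/2},(t-s)^{-1/2}s^{-1}\}Y^2$. Thus $Y\ls\delta+Y^2$, and so $Y\ls\delta$ if $\delta_0$ is small. Then \eqref{eq:Duh} gives $\sup_{t\le T}\|b\|_1\ls\|b(0)\|_1+\delta\sup_{t\le T}\|b\|_1$, and the last term can be absorbed.
\end{proof}

The third estimate says that a solution can be large only near the places where $u_0$ is concentrated.

\begin{lemma}\label{lem:weight}
Let $\Sigma\subset\RR$ be closed and non-empty. Let $b$ be the solution with $b(0)=u_0\mathbf 1_{\RR\setminus\Sigma}$, and assume $\|b(0)\|_{(T)}\le\delta_0$. Then $v=u-b$ satisfies
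$$T^{-1/4}\|\dist(\cdot,\Sigma)\,v(T)\|_2^2\ls\Big(\int_0^Tt^{-1/8}\|v\|_4^2\,dt\Big)^2+\int_0^Tt^{-1/4}\|v\|_2^2\,dt .$$
\end{lemma}
\begin{proof}
Let $w=\min\{\dist(\cdot,\Sigma),n\}$ and $Y=\|wv\|_2^2$. Since $v(0)$ vanishes off $\Sigma$, we have $\|w\,(K_t*v(0))\|_2\le\|xK_t\|_1\|u_0\|_2$. Hence \eqref{eq:Duh} shows that $Y=O(t^{1/2})$ as $t\to0$. From $v_t+vv_x+(bv)_x=Lv$ we get
$$\tfrac12Y'=\tfrac23\int ww'v^3+\int\big((wv)_x+w'v\big)\,bwv+\int w^2vLv .$$
Lemma \ref{lem:diss} and \eqref{eq:Cal} give
$$Y'\le2\sqrt Y\|v\|_4^2+C\|v\|_2^2+2\|b\|_\infty^2Y,$$
and $2\|b\|_\infty^2\le1/(4t)$ by Lemma \ref{lem:small}. Therefore $Y_*=\sup_{t\le T}t^{-1/4}Y$ satisfies
$$Y_*\ls\sqrt{Y_*}\int_0^Tt^{-1/8}\|v\|_4^2\,dt+\int_0^Tt^{-1/4}\|v\|_2^2\,dt.$$
We apply Young's inequality and let $n\to\infty$.
\end{proof}

\section{Properties of rescaled solutions}

We first show that a bound for $\EE$ controls $\phi$ and confines the solution to a bounded number of intervals.

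\begin{lemma}\label{lem:apriori}
Let $N\ge1$ and assume one of the following conditions:
\begin{itemize}
\item[(a)] $\|u_0\|_1\le m$ and $\EE\le N^{3/2}$ on $(0,T]$;
\item[(b)] $|M|\le m$ and $\limsup_{t\to\infty}\EE(t)<N^{3/2}$.
\end{itemize}
Then there is a non-empty set $X\subset\RR$ with $\#X\ls1$ such that, with $d=\dist(\cdot,X)$ and for all $R\ge2$,
\begin{gather}
\|\phi(t)\|_\infty\ls N,\qquad\sqrt t\int_{t/2}^t\|u\|_4^4\,ds\ls N^{5/2},\label{eq:ap1}\\
\sqrt t\int_{d\ge R\sqrt{Nt}}u(t)^2\ls N^{3/2}R^{-2}+1,\label{eq:ap2}\\
\sup_{d\ge2R\sqrt{Nt}}|\phi(t)|\ls NR^{-1/2}+N^{1/4}R^{1/2}.\label{eq:ap3}
\end{gather}
This holds for all $t\le T$ in case (a). In case (b) it holds for all $t$ larger than some number independent of $R$.
\end{lemma}
\begin{proof}
Assume (a). Then $\|K_t*\phi(0)\|_\infty\ls1$, and the last term of \eqref{eq:Duhphi} has $L^1$ norm $\ls N^{3/2}\sqrt t$. Comparing $\phi(t,x)$ with its mean over $(x,x+h)$, we obtain
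\begin{equation}\label{eq:mean}
|\phi(t,x)|\ls1+h^{-1}N^{3/2}\sqrt t+\sqrt h\,\|u(t)\|_{L^2(x,x+h)} .
\end{equation}
The choice $h=\sqrt{Nt}$ and Lemma \ref{lem:L4} give \eqref{eq:ap1}.

Choose $X$ with $1\le\#X\le m/\delta_0+1$ so that the integral of $|u_0|$ over each component of $\RR\setminus X$ is at most $\delta_0$. Fix $t$, let $\Sigma=\{d\le\sqrt t\}$, and let $b$ be as in Lemma \ref{lem:weight}. An interval of length $\sqrt t$ either lies in $\Sigma$ or misses $X$, so $\|b(0)\|_{(t)}\le\delta_0$. By Lemma \ref{lem:small}, $\|b(s)\|_2^2\ls s^{-1/2}$ and $\|b(s)\|_4^4\ls s^{-3/2}$ for $s\le t$. With \eqref{eq:ap1} this gives $\int_{s/2}^s\|u-b\|_4^2\ls N^{5/4}s^{1/4}$. We sum over dyadic intervals in Lemma \ref{lem:weight} and get
\begin{equation}\label{eq:weighted}
\|\dist(\cdot,\Sigma)\,(u-b)(t)\|_2^2\ls N^{5/2}\sqrt t .
\end{equation}
Where $d\ge R\sqrt{Nt}$ we have $\dist(\cdot,\Sigma)\ge\frac12R\sqrt{Nt}$, so \eqref{eq:ap2} follows. Now \eqref{eq:mean} with $h=R\sqrt{Nt}$ gives \eqref{eq:ap3}.

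Assume (b). The function $\phi(0)-M\mathbf 1_{(0,\infty)}$ vanishes at $\pm\infty$, so $\|K_t*\phi(0)\|_\infty\ls1$ for large $t$. We take $X=\{0\}$. Then $\|b(0)\|_1\le\delta_0$ for large $t$. The integrals of $\|u\|_2^2$, $s^{-1/8}\|u\|_4^2$ and $s^{-1/4}\|u\|_2^2$ over a fixed interval $(0,t_0)$ are finite, while the bounds we need for them over $(0,t)$ are positive powers of $t$. Hence the same proof applies for large $t$.
\end{proof}

The function $N^{-1}\phi(Tt,\sqrt{NT}x)$ solves
\begin{equation}\label{eq:eps}
\phi_t+\tfrac12u^2=\veps Du,\qquad u=\phi_x,
\end{equation}
with $\veps=1/N$. By a solution of \eqref{eq:eps} we mean a function of this form. Consider solutions $\phi_k$ of \eqref{eq:eps} with parameters $\veps_k\to0$ and $|\beta_k|\le m$, and put
$$u_k=\partial_x\phi_k,\qquad\tau_k=\exp(-\veps_k^{-2}).$$
We call the sequence \emph{admissible} if there are a constant $B$ and non-empty sets $X_k$ with $\#X_k\le B$ such that, for $\tau_k^2\le t\le1$,
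\begin{equation}\label{eq:H1}
\sqrt t\,\|u_k(t)\|_2^2\le1,\qquad\|\phi_k(t)\|_\infty\le B,\qquad\sqrt t\int_{t/2}^t\|u_k\|_4^4\,ds\le B,
\end{equation}
and, with $d_k=\dist(\cdot,X_k)$,
\begin{equation}\label{eq:H2}
\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{\tau_k^2\le t\le1}\Big(\sup_{d_k\ge R\sqrt t}|\phi_k(t)|+\sqrt t\int_{d_k\ge R\sqrt t}u_k(t)^2\Big)=0 .
\end{equation}

To identify the limits of such sequences we use the following theorem of De Lellis, Otto and Westdickenberg \cite{DOW}. Let $\varphi$ be continuous on an open subset of $\RR^2$, with $v=\varphi_x\in L^4_{loc}$. If $\varphi_t=-v^2/2$ and $(v^2/2)_t+(v^3/3)_x\le0$ in the sense of distributions, then $\varphi$ is a viscosity solution of $\varphi_t+\varphi_x^2/2=0$.

\begin{lemma}\label{lem:limit}
Let $(\phi_k)$ be admissible, $t_k\in[\tau_k,1]$ and $z_k\in X_k$. Along a subsequence, the functions $\varphi_k(t,x)=\phi_k(t_kt,z_k+\sqrt{t_k}\,x)$ converge locally uniformly on $(0,1]\times\RR$ to
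\begin{equation}\label{eq:Nwaves}
\varphi(t,x)=\min\Big\{0,\ \min_{z\in X}\Big(\frac{(x-z)^2}{2t}-A_z\Big)\Big\},
\end{equation}
and $\partial_x\varphi_k\to\varphi_x$ in $L^4_{loc}((0,1)\times\RR)$. Here $X$ is the set of finite limits of the points of $(X_k-z_k)/\sqrt{t_k}$, and $A_z\ge0$.
\end{lemma}
\begin{proof}
We may assume that $\#X_k$ is constant and that each rescaled point converges in $[-\infty,\infty]$. The functions $\varphi_k$ solve \eqref{eq:eps} and satisfy \eqref{eq:H1} for $\tau_k\le t\le1$. Let $v_k=\partial_x\varphi_k$, and consider a strip $[t_0,1]\times\RR$ with $t_0>0$. If $\rho_h$ is a mollifier in $x$ of width $h\le1$, then on this strip $|\varphi_k-\rho_h*\varphi_k|\le C\sqrt h$ and $|\partial_t\rho_h*\varphi_k|\le Ch^{-3/2}$. So the $\varphi_k$ are uniformly H\"older continuous there. Also, $v_k$ is bounded in $L^4$ of the strip, and $\sqrt{\veps_k}\,\partial_xv_k$ is bounded in $L^2$ by the energy identity. Along a subsequence $\varphi_k\to\varphi$ locally uniformly, $v_k\rightharpoonup v=\varphi_x$ in $L^4_{loc}$, and $v_k^2\rightharpoonup q=-2\varphi_t$ in $L^2_{loc}$.

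Let $0\le\chi\in C_c^\infty((0,1)\times\RR)$. As in \cite{T}, we combine the equation with
\begin{equation}\label{eq:entropy}
(v_k^2/2)_t+(v_k^3/3)_x=\veps_kv_kLv_k=\veps_k(v_kDv_k)_x-\veps_k\,\partial_xv_k\,Dv_k .
\end{equation}
We test \eqref{eq:entropy} with $\chi(\varphi_k-\varphi)$. This function tends to zero uniformly and its $x$-derivative is bounded in $L^4$, so the right-hand side gives $o(1)$. Since $(\varphi_k-\varphi)_t=\frac12(q-v_k^2)+\veps_kDv_k$, we obtain $\iint\chi(v_k^4-4v_k^3v+3v_k^2q)\to0$. Consequently
$$\iint\chi(v_k-v)^4\to-3\iint\chi(q-v^2)^2\le0 .$$
Thus $v_k\to v$ in $L^4_{loc}$ and $q=v^2$. Next we test \eqref{eq:entropy} with $g^2$, where $g\in C_c^\infty$. By Lemma \ref{lem:diss} and \eqref{eq:Cal}, the right-hand side is at most $C\veps_k$. Such squares are dense among non-negative test functions, so $(v^2/2)_t+(v^3/3)_x\le0$. Hence $\varphi$ is a viscosity solution.

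Bounded uniformly continuous viscosity solutions of the Cauchy problem are unique \cite{CL}. So $\varphi$ is given by the Hopf--Lax formula
$$\varphi(t,x)=\inf_y\Big(\varphi(t_0,y)+\frac{(x-y)^2}{2(t-t_0)}\Big),\qquad0<t_0<t\le1.$$
By \eqref{eq:H2}, as $t_0\to0$, the function $\varphi(t_0,\cdot)$ tends to zero uniformly outside the intervals $|y-z|\le t_0^{1/4}$, $z\in X$. Along a sequence $t_0\to0$, its minima over these intervals converge to numbers $-A_z\le0$. Splitting the infimum accordingly, we get \eqref{eq:Nwaves}.
\end{proof}

We now study a single wave. In the rest of this section $\phi$ is a solution of \eqref{eq:eps}, with $\veps\le1$, which obeys the bounds \eqref{eq:H1} for $s_1-1\le\log t\le s_2$. For a fixed $z\in\RR$ we put
$$\Phi(s,y)=\phi(e^s,z+e^{s/2}y),\qquad U=\Phi_y,\qquad\Psi=\Phi-\tfrac12y^2,\qquad V=U-y .$$
Then $\|U\|_2\le1$, $|\Phi|\le B$ and $\int_{s-\log2}^s\|U\|_4^4\le B$ for $s\in[s_1,s_2]$. Moreover,
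\begin{equation}\label{eq:PsiV}
\Psi_s+\tfrac12yV+\tfrac12V^2=\veps DU,\qquad V_s+\big(\tfrac12yV+\tfrac12V^2\big)_y=\veps LU .
\end{equation}
We say that $\Phi$ is \emph{$\delta$-close at time $s$ to the wave of depth $A\ge0$} if
$$\big|\Phi(s',y)-\min\{0,\tfrac12y^2-A\}\big|\le\delta\qquad\text{for }s-1\le s'\le s,\ |y|\le1/\delta .$$
In that case the function $\alpha(s)=-\int_{s-1}^s\Phi(s',0)\,ds'$ satisfies
\begin{equation}\label{eq:alpha}
|\alpha(s)-A|\le\delta,\qquad|\alpha(s)+\Phi(s,0)|\le2\delta,\qquad|\alpha'(s)|\le2\delta .
\end{equation}
The next lemma improves $\delta$-closeness to closeness of order $\veps$.

\begin{lemma}\label{lem:core}
Let $a>0$, $r=\sqrt{a/72}$ and $\delta\le\min\{r^2/32,1/(12r)\}$. Suppose that at each time $s\in[s_1,s_2]$ the function $\Phi$ is $\delta$-close to a wave of depth at least $a$. Then, with $C=C(a,B,m)$,
$$\|V(s)\|_{L^2(-r,r)}\le C\big(\veps+e^{-(s-s_1)/16}\big),\qquad s_1\le s\le s_2 .$$
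\end{lemma}
\begin{proof}
In this proof $c$ and $C$ depend only on $a,B,m$. Let $\ell\in\{r,4r\}$. For $|y|\le3\ell$ we have $y^2/2\le a$. So \eqref{eq:alpha} gives $|\Psi+\alpha|\le\ell^2/16$ there, as well as $|\alpha'|\le\ell^2/16$. We define
$$g=\big(\ell^2-\tfrac14y^2-\Psi-\alpha\big)_+\ \text{ for }|y|\le3\ell,\qquad g=0\ \text{ for }|y|>3\ell .$$
This function is Lipschitz and vanishes for $|y|\ge5\ell/2$. Also $g\le2\ell^2$, and $g\ge\ell^2/2$ for $|y|\le\ell$. On the set $\{g>0\}$ we have
\begin{equation}\label{eq:g}
g_y=-V-\tfrac12y,\qquad g_s=\tfrac12yV+\tfrac12V^2-\veps DU-\alpha',\qquad8|\alpha'|\le g+\tfrac14y^2 .
\end{equation}
Put $Y_\ell=\int g^2V^2$ and $F_\ell=\int_{-\ell}^\ell(V^2+V^4)$. By \eqref{eq:PsiV},
$$\tfrac12Y_\ell'=-\tfrac14Y_\ell+\int gV^2\Big(2g_y\big(\tfrac14y+\tfrac13V\big)+g_s\Big)+\veps\int g^2VLU .$$
Inserting \eqref{eq:g}, we obtain
$$\tfrac12Y_\ell'+\tfrac14Y_\ell+\int gV^2\big(\tfrac16V^2+\tfrac13yV+\tfrac14y^2+\alpha'\big)=\veps\int g^2VLU-\veps\int gV^2DU .$$
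The quadratic form in the bracket is at least $y^2/12$ and at least $V^2/18$. Hence it is at least $y^2/24+V^2/36$. By the last inequality in \eqref{eq:g},
\begin{equation}\label{eq:Y}
\tfrac12Y_\ell'+\tfrac18Y_\ell+\tfrac1{36}\int gV^4\le\veps\int g^2VLU-\veps\int gV^2DU .
\end{equation}

Take $\zeta\in C_c^\infty(-4\ell,4\ell)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-3\ell,3\ell]$. We write $U=W+G$, where $W=\zeta V$ and $G=\zeta y+(1-\zeta)U$. On the support of $g$ we have $V=W$. We also have $|DG|+|LG|\le C$ there, because $(1-\zeta)U$ is supported at distance at least $\ell/2$ and $\|U\|_2\le1$. So the contribution of $G$ to the right-hand side of \eqref{eq:Y} is at most $C\veps(\sqrt{Y_\ell}+F_{4\ell})$.

To treat $W$, we split $g_y=-W\mathbf 1_{\{g>0\}}-\frac12y\mathbf 1_{\{g>0\}}$. We apply the second bound in \eqref{eq:Cal} to a primitive of the first part, and the first bound to a primitive of the second part. This gives
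$$\|g_yW\|_2^2+\|[\Lambda,g]W\|_2^2\le C\big(\|W\|_4^4+\|W\|_2^2\big)\le CF_{4\ell}.$$
By Lemma \ref{lem:diss} and Young's inequality,
$$\int g^2WLW-\int gW^2DW\le-\tfrac12\|(gW)_y\|_2^2+CF_{4\ell}+\|W\|_4^2\|gDW\|_2\le CF_{4\ell}.$$
Since $g\ge\ell^2/2$ on $[-\ell,\ell]$, we conclude from \eqref{eq:Y} that
$$Y_\ell'+\tfrac18Y_\ell+cF_\ell\le C\veps F_{4\ell}+C\veps^2,\qquad\ell=r,\ 4r.$$
With these constants, put $Z=Y_r+(C/c)\veps Y_{4r}$. The terms with $F_{4r}$ cancel, and
$$Z'+\tfrac18Z\le C\veps^2(1+F_{16r})\le C\veps^2\big(1+\|U\|_4^4\big).$$
We have $Z(s_1)\le C$, and the integrals of $\|U\|_4^4$ over unit time intervals are bounded. Hence $Z(s)\le C(e^{-(s-s_1)/8}+\veps^2)$, which proves the lemma.
\end{proof}

We can now show that the depth of an isolated wave decreases.

\begin{prop}\label{prop:depth}
For all $a,\eta>0$ there is $\delta=\delta(a,\eta,B,m)\in(0,\eta]$ with the following property. If $\veps\le\delta$ and at each time $s\in[s_1,s_2]$ the function $\Phi$ is $\delta$-close to a wave of depth at least $a$, then
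$$\alpha(s_1)\ge\alpha(s_2)+\tfrac14\veps(s_2-s_1)-\eta .$$
\end{prop}
\begin{proof}
Let $r$ and $\delta$ be as in Lemma \ref{lem:core}. There is $C_1=C_1(a,B,m)\geq1$ such that
\begin{equation}\label{eq:VL1}
\int_{-r}^r|V(s)|\le C_1\big(\veps+e^{-(s-s_1)/16}\big).
\end{equation}
Put $S=4C_1$. Fix an even function $0\le\rho\in C_c^\infty(-r,r)$ with integral one. For $e^{-S/2}\le\lambda\le1$ let
$$\rho_\lambda(y)=\lambda^{-1}\rho(y/\lambda),\qquad I(s,\lambda)=\int\Psi(s)\rho_\lambda .$$
By \eqref{eq:alpha}, $|I(s,1)+\alpha(s)|\le2\delta$. Below $C$ depends only on $a,B,m$.

Let $[s_*-S,s_*]\subset[s_1,s_2]$, and put $\lambda=e^{(s-s_*)/2}$ on this interval. Then $\partial_s\rho_\lambda=-\frac12(y\rho_\lambda)_y$, and \eqref{eq:PsiV} gives
\begin{equation}\label{eq:I}
\frac d{ds}I(s,\lambda)=-\frac12\int V^2\rho_\lambda+\veps\int\Phi\,\big(\rho_\lambda''-\beta\Lambda\rho_\lambda'\big).
\end{equation}
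The function $\Lambda\rho_\lambda'$ is odd and is bounded by $C(1+|y|)^{-3}$. If we replace $\Phi$ by the even function $\min\{0,y^2/2-A\}$ with $A\ge a$, then the last integral equals $1$. Therefore this integral is at least $1-C\delta\ge3/4$ for small $\delta$.

Let $\kappa=e^{-(s_*-S-s_1)/16}$. By Lemma \ref{lem:core}, $\int V^2\rho_\lambda\le C(\veps^2+\kappa)$ on $[s_*-S,s_*]$. By \eqref{eq:VL1}, the averages $I(s_*-S,e^{-S/2})$ and $I(s_*-S,1)$ differ by at most $C_1(\veps+\kappa)$. Integrating \eqref{eq:I}, we get for small $\veps$
$$I(s_*,1)-I(s_*-S,1)\ge\tfrac34\veps S-C_1\veps-C\veps^2-C\kappa\ge\tfrac14\veps S-C\kappa .$$
Choose $S'>0$ such that $C\sum_{j\ge0}e^{-(S'+jS)/16}\le\eta/2$. Let $s_0$ be the smallest of the numbers $s_2-nS$, $n=0,1,\dots$, which is at least $s_1+S'$. If there is none, let $s_0=s_2$. Summing over the intervals of length $S$ between $s_0$ and $s_2$, we obtain
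$$\alpha(s_0)\ge\alpha(s_2)+\tfrac14\veps(s_2-s_0)-\tfrac12\eta-4\delta .$$
Since $s_0-s_1\le S+S'$, $|\alpha'|\le2\delta$ and $\veps\le\delta$, we also have
$$\alpha(s_1)\ge\alpha(s_0)+\tfrac14\veps(s_0-s_1)-3\delta(S+S').$$
The numbers $S$ and $S'$ do not depend on $\delta$, so it remains to take $\delta$ small.
\end{proof}

\section{Main results}
A wave which is present at time $1$ can be traced backwards. By Proposition \ref{prop:depth} it gets deeper while it is isolated, and there are only boundedly many periods in which waves merge. This contradicts the bound for $\phi_k$.

\begin{prop}\label{prop:zero}
Every admissible sequence satisfies $\|u_k(1)\|_2\to0$.
\end{prop}
\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $\inf_k\|u_k(1)\|_2>0$ and $X_k=\{z_k^1,\dots,z_k^J\}$. Let $\sigma_k=\log\tau_k=-\veps_k^{-2}$ and
$$a_k(s)=\max_{z\in X_k}\big(-\phi_k(e^s,z)\big).$$

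\emph{Step 1.} Take any $s_k\in[\sigma_k,0]$. We apply Lemma \ref{lem:limit} with $t_k=e^{s_k}$ and each of the centres $z_k^j$. Let $\varphi^1,\dots,\varphi^J$ be the limits, and let $A^*$ be the largest of the numbers $A_z$ occurring in them. Then $\varphi^j\ge-A^*$ for all $j$. If $A^*=A_z$ occurs in $\varphi^j$ and $z$ is the limit of the rescaled points $z_k^i$, then $\varphi^i(t,0)=\varphi^j(t,z)=-A^*$. Hence, along the subsequence, $a_k(s_k+\log t)\to A^*$ locally uniformly for $t\in(0,1]$. Since $s_k$ was arbitrary, for each $S>0$ we have
\begin{equation}\label{eq:slow}
\sup\big\{|a_k(s)-a_k(s')|:\ s,s'\in[\sigma_k,0],\ |s-s'|\le S\big\}\to0 .
\end{equation}
Consider $s_k=0$. If $A^*=0$, then all $\varphi^j$ vanish. The strong convergence in Lemma \ref{lem:limit} and \eqref{eq:H2} then give $\int_{1/2}^{3/4}\|u_k\|_2^2\,dt\to0$. This is impossible, as $\|u_k(t)\|_2$ is non-increasing. So we may assume that $a_k(0)\ge3a$ for some $a>0$ and all $k$.

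\emph{Step 2.} Put $n=J^2+1$ and $\eta=a/(10n)$, and let $\delta$ be given by Proposition \ref{prop:depth}. We call $s\in[\sigma_k,0]$ \emph{regular} if
$$\big|s-2\log|z-z'|\big|\ge S\qquad\text{for all distinct }z,z'\in X_k .$$
We can fix $S$ so that the following holds for large $k$: at every regular time, and for every centre $z\in X_k$, the corresponding function $\Phi$ is $\delta$-close to a wave of some depth $A\ge0$. Indeed, otherwise we apply Lemma \ref{lem:limit} to a sequence of counterexamples with $S\to\infty$ and $k\to\infty$. Then $X=\{0\}$, and \eqref{eq:Nwaves} gives a contradiction.

The interval $[\sigma_k,0]$ splits into at most $2n$ consecutive closed intervals, each of which either has length at most $2nS$ or consists of regular times.

\emph{Step 3.} Let $[s_1,s_2]$ be one of these intervals and let $k$ be large. We claim that
\begin{equation}\label{eq:back}
a_k(s_2)\ge2a\quad\Longrightarrow\quad a_k(s_1)\ge a_k(s_2)+\tfrac14\veps_k(s_2-s_1)-5\eta .
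\end{equation}
For a short interval this follows from \eqref{eq:slow}. For a regular one, we choose as the centre a point $z$ which attains the maximum in $a_k(s_2)$. By \eqref{eq:alpha}, $\alpha(s_2)\ge a_k(s_2)-2\eta$. Let $s'$ be the smallest number in $[s_1,s_2]$ such that $\alpha\ge3a/2$ on $[s',s_2]$. On $[s',s_2]$ the depths are at least $a$, so Proposition \ref{prop:depth} gives
$$\alpha(s')\ge a_k(s_2)+\tfrac14\veps_k(s_2-s')-3\eta>3a/2 .$$
Hence $s'=s_1$. Since $a_k(s_1)\ge\alpha(s_1)-2\eta$, the claim follows.

We apply \eqref{eq:back} successively, starting from $s_2=0$. The total loss is at most $10n\eta=a$, so its hypothesis holds at each step. We arrive at
$$B\ge a_k(\sigma_k)\ge\tfrac14\veps_k|\sigma_k|=\frac1{4\veps_k},$$
which is false for large $k$.
\end{proof}

\begin{theorem}\label{thm:L2}
Let $|\beta|\le m$.
\begin{itemize}
\item[(i)] If $\|u_0\|_1\le m$, then $\sup_{t>0}\EE(t)\ls1$.
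\item[(ii)] If $|M|\le m$, then $\limsup_{t\to\infty}\EE(t)\ls1$.
\end{itemize}
\end{theorem}
\begin{proof}
The function $\EE$ is continuous and $\EE(0)=0$. If (i) fails, there are solutions, with primitives $\widetilde\phi_k$, and times $T_k$ such that
$$N_k^{3/2}:=\EE_k(T_k)=\max_{t\le T_k}\EE_k(t)\to\infty .$$
Let $\veps_k=1/N_k$ and $\phi_k(t,x)=N_k^{-1}\widetilde\phi_k(T_kt,\sqrt{N_kT_k}\,x)$. Then $\sqrt t\,\|u_k(t)\|_2^2=N_k^{-3/2}\EE_k(T_kt)$. By Lemma \ref{lem:apriori}(a) the sequence is admissible: \eqref{eq:ap1} gives the rest of \eqref{eq:H1}, while \eqref{eq:ap2} and \eqref{eq:ap3} give \eqref{eq:H2}. But $\|u_k(1)\|_2=1$, contrary to Proposition \ref{prop:zero}.

If (ii) fails, there are solutions with $N_k^{3/2}:=2\limsup_{t\to\infty}\EE_k(t)\to\infty$. These numbers are finite by (i), applied with a larger $m$. Put $\veps_k=1/N_k$. We choose $T_k$ with $\EE_k(T_k)\ge N_k^{3/2}/4$, and so large that $\EE_k\le N_k^{3/2}$ and the conclusions of Lemma \ref{lem:apriori}(b) hold for $t\ge\tau_k^2T_k$. The same rescaling gives an admissible sequence with $\|u_k(1)\|_2\ge1/2$, again a contradiction.
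\end{proof}

We turn to the pointwise estimate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that for every $\eta>0$ there is $C_\eta=C(\eta,m)$ such that
\begin{equation}\label{eq:square}
u^2\le t^{-1/2}\big(\eta|u|+C_\eta\,q\big),\qquad\text{where }q(t)=Q_t*|u_0| .
\end{equation}
By \eqref{eq:scaling} we may take $t=1$. Theorem \ref{thm:L2}(i) and \eqref{eq:smooth} give $\|u(1)\|_\infty+\|u_x(1)\|_2\ls1$. So it is enough to bound $q(1,x)$ from below at points where $|u(1,x)|\ge\eta$.

At such a point, $|u(1)|\ge\eta/2$ on $[x,x+h]$ for some $h=h(\eta,m)>0$. Let $\delta=\min\{\delta_0,\eta/(4C_0)\}$. Let $\Sigma$ be the union of those intervals $[j,j+1]$, $j\in\mathbb Z$, over which the integral of $|u_0|$ exceeds $\delta/2$. The solution $b$ with $b(0)=u_0\mathbf 1_{\RR\setminus\Sigma}$ satisfies $\|b(0)\|_{(1)}\le\delta$, so $|b(1)|\le\eta/4$ by Lemma \ref{lem:small}. Thus $|u(1)-b(1)|\ge\eta/4$ on $[x,x+h]$, and in particular $\Sigma\ne\emptyset$. The proof of \eqref{eq:weighted} applies to this $\Sigma$, with $N\ls1$, and shows that $\dist(x,\Sigma)\le C(\eta,m)$. Hence $q(1,x)\ge c(\eta,m)>0$, which proves \eqref{eq:square}.

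Now let
$$\mathcal Tf(t)=\int_0^t(t-s)^{-1/2}s^{-1/2}\,Q_{t-s}*f(s)\,ds .$$
By \eqref{eq:CK} we have $\mathcal Tq\ls q$. Also $\|\mathcal Tf(t)\|_1\le\pi\sup_{s\le t}\|f(s)\|_1$. From \eqref{eq:Duh}, \eqref{eq:kernel} and \eqref{eq:square} we get
$$|u|\le C_2q+C_3\eta\,\mathcal T|u|,\qquad C_2=C_2(\eta,m),\quad C_3=C_3(m).$$
Fix $\eta=\eta(m)$ so that $C_3\eta\,\mathcal Tq\le q/2$ and $C_3\eta\pi\le1/2$. Then $f=(|u|-2C_2q)_+$ satisfies $f\le C_3\eta\,\mathcal Tf$. For each $T$, the finite number $\sup_{t\le T}\|f(t)\|_1$ is therefore at most half of itself. Hence $f=0$. The $L^p$ bounds follow from Young's inequality.
\end{proof}

\section{Asymptotic behaviour of solutions}
Part (ii) of Theorem \ref{thm:L2} shows that a solution eventually forgets the size of its initial value. This holds in every $L^p$ norm.

\begin{cor}\label{cor:Lp}
If $|\beta|\le m$ and $|M|\le m$, then
$$\limsup_{t\to\infty}t^{(1-1/p)/2}\|u(t)\|_p\le C(m),\qquad p\in[1,\infty].$$
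If $M\ne0$, then the corresponding lower limits are positive.
\end{cor}
\begin{proof}
For $p=\infty$ we use Theorem \ref{thm:L2}(ii), \eqref{eq:smooth} and scaling. For $p=1$ we use Theorem \ref{thm:L2}(ii) in \eqref{eq:Duh}, together with $\|K_t*u_0-MK_t\|_1\to0$. The other cases follow by interpolation. By Theorem \ref{thm:main},
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{t\to\infty}\int_{|x|>R\sqrt t}|u(t)|=0 .
\end{equation}
If $M\ne0$, then $\int_{|x|\le R\sqrt t}|u(t)|\ge|M|/2$ for some $R$ and all large $t$. H\"older's inequality gives the lower bound.
\end{proof}

By a \emph{profile} we mean $f\in L^1\cap L^2$ such that $(1+t)^{-1/2}f(x/\sqrt{1+t})$ solves \eqref{eq:BOB}. A profile belongs to every $H^j$, and $\EE(t)\to\|f\|_2^2$ for this solution.

\begin{theorem}\label{thm:profile}
For all $\beta,M\in\RR$ there is a profile of mass $M$.
\end{theorem}
\begin{proof}
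For $g\in L^1$ let
$$\mathcal B_\beta g=\frac12\int_0^1\partial_xK_{1-s}*\big(s^{-1}g(\cdot/\sqrt s)\big)\,ds .$$
By \eqref{eq:kernel}, $\mathcal B_\beta g\in L^1$, and its integral is zero. We can write $\mathcal B_\beta g=\int k_{\beta,z}\,g(z)\,dz$, where
$$\widehat k_{\beta,z}(\xi)=i\xi\int_0^1e^{-(1-r^2)\sigma(\xi)}e^{-irz\xi}\,dr,\qquad|\widehat k_{\beta,z}(\xi)|\le\min\{|\xi|,|\xi|^{-1}\}.$$
By dominated convergence and the Riemann--Lebesgue lemma, the map $(\beta,z)\mapsto k_{\beta,z}\in L^2$ is continuous, and it tends to zero as $|z|\to\infty$, locally uniformly in $\beta$. Hence $\mathcal B_\beta:L^1\to L^2$ is compact and depends continuously on $\beta$ in the operator norm.

We show the dependence of the kernel on $\beta$ by a superscript, and consider in $L^2$ the equations
$$f=\theta MK_1^{\theta\beta}-\mathcal B_{\theta\beta}(f^2),\qquad0\le\theta\le1 .$$
If $f$ is a solution, then $t^{-1/2}f(x/\sqrt t)$ satisfies \eqref{eq:Duh} with parameter $\theta\beta$ and with the point mass $\theta M$ at the origin in place of $u_0$. By the semigroup property, $f$ is a profile of mass $\theta M$ for this parameter. Theorem \ref{thm:L2}(ii) bounds $\|f\|_2$ uniformly in $\theta$.

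For $\theta=0$, the profile equation integrates to $f'=\frac12f(f-x)+c$, and $c=0$ because $f\in L^1\cap H^2$. So $f$ either has no zeros or vanishes identically. Its mass is zero, hence $f=0$. This solution has Leray--Schauder index one, since $\|\mathcal B_0(f^2)\|_2\le C\|f\|_2^2$. By homotopy invariance of the degree there is a solution for $\theta=1$.
\end{proof}

In the last result the bound on $\beta$ depends on $u_0$ only through its mass.

\begin{theorem}\label{thm:conv}
For every $m$ there is $\beta_0>0$ such that, if $|M|\le m$ and $|\beta|\le\beta_0$, then the profile $f_M$ of mass $M$ is unique, and every solution of mass $M$ satisfies
$$\lim_{t\to\infty}t^{(1-1/p)/2}\big\|u(t)-t^{-1/2}f_M(\cdot/\sqrt t)\big\|_p=0,\qquad p\in[1,\infty].$$
\end{theorem}
\begin{proof}
Let $u$ and $\widetilde u$ be two solutions of mass $M$. Put $h=\phi-\widetilde\phi$ and $w=(u+\widetilde u)/2$. Then $h_t+wh_x=Lh$. As $h(0)$ vanishes at $\pm\infty$, we have $\|K_t*h(0)\|_\infty\to0$. By Corollary \ref{cor:Lp}, $\|w\|_1+\sqrt t\,\|w\|_\infty\ls1$ for large $t$. The Duhamel formula on $[t/2,t]$ and the singular Gronwall lemma then give, for large $t$,
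\begin{equation}\label{eq:hx}
\sqrt t\,\|h_x(t)\|_\infty\ls\|h(t/2)\|_\infty .
\end{equation}
Let $\kappa=\limsup_{t\to\infty}\|h(t)\|_\infty$, which is finite. If $\kappa>0$, then for large $t$
\begin{equation}\label{eq:hL1}
\|h(t)-K_t*h(0)\|_1\ls\int_0^t\|wh_x\|_1\,ds\ls\kappa\sqrt t .
\end{equation}

We claim that $\kappa=0$ if $\beta_0$ is small. Otherwise there are such pairs with $\beta_k\to0$ and $\kappa_k>0$. We choose signs, points $x_k$ and times $t_k$ so that the functions
$$g_k(t,x)=\pm\kappa_k^{-1}h_k(t_kt,x_k+\sqrt{t_k}\,x)$$
satisfy $g_k(1,0)\to1$ and $|g_k|\le1+1/k$ on $[1/2,2]\times\RR$. We take $t_k$ so large that $\|K_{t_k}*h_k(0)\|_\infty\le\kappa_k/k$, and that the bounds above, as well as $\EE\ls1$ for both solutions, hold for $t\ge t_k/4$.

By \eqref{eq:hx} the $g_k$ are uniformly Lipschitz in $x$. By \eqref{eq:smooth} the rescaled drifts are bounded in $H^1$. Both families are equicontinuous in $t$, by their equations and mollification in $x$. So along a subsequence they converge locally uniformly to functions $g$ and $\overline w$, with $\overline w$ bounded and H\"older continuous. The term $\beta_k\Lambda\partial_xg_k$ tends to zero in the sense of distributions. Thus $g_t+\overline wg_x=g_{xx}$ and $g\le1=g(1,0)$. The strong maximum principle gives $g(1,\cdot)\equiv1$. But $g(1,\cdot)$ is integrable by \eqref{eq:hL1} and Fatou's lemma. This contradiction proves the claim.

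Now \eqref{eq:hx} gives $\sqrt t\,\|u-\widetilde u\|_\infty\to0$, and then \eqref{eq:tight} gives $\|u-\widetilde u\|_1\to0$. Applied to two profiles, this shows that they coincide. Finally we take $\widetilde u(0)=f_M$. Since $f_M\in L^1\cap H^1$, replacing $1+t$ by $t$ in $\widetilde u$ does not affect these two limits. The remaining $p$ follow by interpolation.
\end{proof}

\end{document}
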